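\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{conv*}{Convention}

\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Mat}{\mathbb M}
\newcommand{\HOM}{\mathbb H\mathrm{om}}
\newcommand{\cut}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Code}{Code}
\DeclareMathOperator{\Far}{Far}
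\DeclareMathOperator{\Near}{Near}
\DeclareMathOperator{\Match}{Match}

\begin{document}

\title{Generalized Jung pairs with arbitrary target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a separable Connes-embeddable tracial von Neumann algebra and let $M$ be any II$_1$ factor. We show that all embeddings of $N$ into $M^\U$ are conjugate by automorphisms of $M^\U$ if and only if $N$ is amenable. For non-amenable $N$ there are continuum many embeddings whose automorphism orbits are separated by a constant depending only on $N$. The case $M=N$ of the equivalence, for factors, is a theorem of Atkinson, Goldbring and Kunnawalkam Elayavalli. We also treat targets with center. Finally, we show that every non-amenable separable II$_1$ factor, embeddable or not, has inequivalent embeddings into some ultrapower, which answers a question of Sherman.
\end{abstract}

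\maketitle
\tableofcontents

\section*{Introduction}

Amenability of a von Neumann algebra can often be recognized by the fact that there is essentially only one way to approximate it. Call a separable tracial von Neumann algebra \textbf{embeddable} if it embeds into the ultrapower $\R^\U$ of the hyperfinite II$_1$ factor; by \cite{MIP}, this is a real restriction. Jung \cite{Jung} proved that an embeddable factor $N$ is amenable exactly when its embeddings into $\R^\U$ are all unitarily equivalent. Atkinson and Kunnawalkam Elayavalli \cite{AK} showed that $\R^\U$ may be replaced here by any ultraproduct of II$_1$ factors.

Much less is clear when arbitrary automorphisms of the target are allowed. Following Atkinson, Goldbring and Kunnawalkam Elayavalli \cite{AGK}, we use these terms.
\begin{enumerate}
\item Embeddings $\pi,\rho\colon N\hookrightarrow\cM$ are \textbf{automorphically equivalent} if $\pi=\Theta\circ\rho$ for some $\Theta\in\Aut(\cM)$.
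\item $(N,M)$ is a \textbf{generalized Jung pair} if embeddings $N\hookrightarrow M^\U$ exist and form a single automorphic equivalence class. When this holds for $M=N$, the algebra $N$ has the \textbf{generalized Jung property}.
\end{enumerate}
The main theorem of \cite{AGK} (Theorem 3.2.5 there) says that an embeddable II$_1$ factor with the generalized Jung property is isomorphic to $\R$. Its proof uses the equality of source and target to deduce that $N$ is elementarily equivalent to $\R$. We remove every assumption on the target.

\begin{mainthm}\label{A}
Let $N$ be a separable embeddable tracial von Neumann algebra which is not amenable. There are unitaries $x_1,\dots,x_d\in N$ and a constant $c>0$ with the following property. Every countably saturated II$_1$ factor $\cM$ admits embeddings $\pi_t\colon N\hookrightarrow\cM$, for $t\in\{0,1\}^\N$, such that
\[
\max_{k\le d}\|\Theta(\pi_s(x_k))-\pi_t(x_k)\|_2\ge c
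\qquad(s\neq t,\ \Theta\in\Aut(\cM)).
\]
Consequently, for separable embeddable $N$ and any II$_1$ factor $M$, the pair $(N,M)$ is a generalized Jung pair if and only if $N$ is amenable.
\end{mainthm}

The theorem applies to all ultraproducts of II$_1$ factors, embeddable or not, and to matrix ultraproducts. The case $M=N$ contains the main theorem of \cite{AGK}, and the case $M=\R$ is Question 5.1.1 of that paper. The uniform separation shows that the space $\HOM_A(N,M^\U)$ of \cite[\S4]{AGK} is either a point or non-separable. The target need not be a factor either:

\begin{mainthm}\label{B}
A non-amenable separable embeddable tracial von Neumann algebra has continuum many automorphically inequivalent embeddings into every ultraproduct of tracial von Neumann algebras of type II$_1$. Every separable embeddable tracial von Neumann algebra with the generalized Jung property is amenable.
\end{mainthm}

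Embeddability of $N$ cannot be dropped from these results, since there is a non-embeddable factor with the generalized Jung property \cite[Theorem 3.3.1]{AGK}. It can be dropped if we are allowed to choose the target.

\begin{mainthm}\label{C}
Every non-amenable separable II$_1$ factor $N$ is contained in a separable II$_1$ factor $M$ such that $(N,M)$ is not a generalized Jung pair.
\end{mainthm}

Sherman asked whether being a generalized Jung pair can depend on the target, among targets whose ultrapowers contain $N$ \cite[Question 5.2.5]{AGK}. By Theorem \ref{A} it cannot when $N$ is embeddable. By Theorem \ref{C} it does for every non-embeddable factor with the generalized Jung property.

We now describe the proof of Theorem \ref{A}. Accurate matrix models of a non-amenable algebra are far from small matrix algebras, so such models exist at arbitrarily large \emph{scales}. Separation of scales also underlies Ozawa's non-separability theorem in the appendix of \cite{Brown}. We make the scale visible to first-order formulae by coding natural numbers as finite Pauli groups inside $M$.

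The main obstacle is that finiteness is not first-order. A general II$_1$ factor also contains infinite codes, on which arithmetic may behave arbitrarily; for instance, a computation that never halts may appear to halt. Rosser's trick \cite{Rosser} limits each such computation to one false output. We then produce more matrix models than the false outputs can spoil. Which model survives depends on $M$, but the formulae do not.

The closest earlier work on definability is that of Alekseev and Thom \cite{AT} and of Ando and Goldbring \cite{AG}, who distinguish the theories of matrix ultraproducts. The former define subalgebras using quantum expanders and the internality theorem of \cite{ALT}. The latter define groups using the Kac--Takesaki unitary, and quantify over their commutants and bicommutants. Lemma \ref{delta} below is a variant of these constructions. Their recognition theorems concern matrix ultraproducts and are not used here.

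\begin{conv*}
We work in ZFC; unlike \cite{AGK}, we do not assume the Continuum Hypothesis. Ultraproducts are taken along a nonprincipal ultrafilter $\U$ on $\N=\{0,1,\dots\}$. Subalgebras are unital, and embeddings are unital and trace-preserving.
\end{conv*}

Sections \ref{vna} and \ref{mt} contain the preliminaries from operator algebras and from model theory. In \S\ref{count} we set up counting in an arbitrary II$_1$ factor. The three theorems are proved in \S\ref{pairs}.

\section{Tracial von Neumann algebras and matrix subalgebras}\label{vna}

\subsection{Basic facts}

We write $(M)_1$ for the operator norm unit ball, $U(M)$ for the unitary group and $E_B$ for the trace-preserving conditional expectation onto $B$. Distances refer to $\|\cdot\|_2$, and on tuples we take the maximum over coordinates. For a subgroup $H\le U(M)$, a von Neumann subalgebra $B$, and $u\in U(M)$, we have
\begin{align}
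\|z-E_{H'\cap M}(z)\|_2&\le\sup_{h\in H}\|[z,h]\|_2,\label{avg}\\
\dist(u,U(B))&\le2\|u-E_B(u)\|_2.\label{polar}
\end{align}
The first holds because $E_{H'\cap M}(z)$ lies in the closed convex hull of the $hzh^*$. The second follows from the polar decomposition of $b=E_B(u)$, since $\|1-|b|\|_2^2\le1-\|b\|_2^2=\|u-b\|_2^2$.

If $B\cong\Mat_k$ is a subalgebra of a II$_1$ factor $M$, put $B^c=B'\cap M$. This is a II$_1$ factor, $M=B\otimes B^c$, and $(B^c)^c=B$. All copies of $\Mat_k$ in $M$ are unitarily conjugate.

\begin{fact}[Quantum expanders \cite{Hastings}; see also {\cite[Lemma 3.1]{AT}}]\label{expander}
There is a constant $K$ such that each $\Mat_k$ contains unitaries $a_1,a_2$ with
$\|z-\tau(z)1\|_2^2\le K^2(\|[a_1,z]\|_2^2+\|[a_2,z]\|_2^2)$ for all $z\in\Mat_k$.
\end{fact}

\begin{fact}[Haagerup {\cite[Theorem 4.2]{HaaNew}}; see also {\cite[Theorem 2.3]{Haa89}}]\label{haagerup}
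For every $d$ and $\beta>0$ there is $\beta'>0$ with the following property. Let $M$ be a II$_1$ factor, $u,v\in U(M)^d$, and let $b_1,\dots,b_p\in M$ satisfy $\sum b_r^*b_r=\sum b_rb_r^*=1$ and $\sum_r\|b_rv_k-u_kb_r\|_2^2<\beta'$ for all $k\le d$. Then some $w\in U(M)$ satisfies $\|wv_k-u_kw\|_2<\beta$ for all $k\le d$.
\end{fact}

The next observation goes back to \cite{Jung}.

\begin{lem}\label{gap}
Let $N$ be a non-amenable separable tracial von Neumann algebra and let $(x_k)_{k\ge1}$ be dense in $U(N)$. There are $d$ and $\gamma>0$ such that $\max_{k\le d}\dist(x_k,B)>\gamma$ whenever $B$ is a full matrix subalgebra of a tracial von Neumann algebra containing $N$.
\end{lem}

\begin{proof}
Otherwise a sequence of maps of the form $E_N\circ E_B|_N$ converges to the identity pointwise in $\|\cdot\|_2$. Then $N$ is semidiscrete, hence amenable \cite{Connes}.
\end{proof}

\subsection{The distance to matrix subalgebras}

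For a II$_1$ factor $M$ and $x\in(M)_1^d$, put
\[
c_m^M(x)=\inf\{\dist(x,U(B)^d):\ B\subseteq M,\ B\cong\Mat_{2^m}\}.
\]
This is non-increasing in $m$. Even when $x$ lies in a matrix subalgebra, the value may depend on $M$, so we need an intrinsic substitute. For $X\in U(\Mat_{2^l})^d$, put
\[
\kappa_m(X)=\min_{v,\Phi}\ \max_{k\le d}\|X_k-\Phi(v_k)\|_2,
\]
where $v\in U(\Mat_{2^m})^d$ and $\Phi\colon\Mat_{2^m}\to\Mat_{2^l}$ is unital, trace-preserving and completely positive. Note that $\kappa_l(X)=0$. Call $X$ \textbf{rational} if its entries lie in $\mathbb Q(i)$. Rational unitaries are dense, by the Cayley transform.

\begin{lem}\label{kappa}
Let $X\in U(\Mat_{2^l})^d$, and embed $\Mat_{2^l}$ in a II$_1$ factor $M$.
\begin{enumerate}
\item $\kappa_m(X)\le c_m^M(X)$.
\item For every $\beta>0$ there is $\alpha>0$, depending only on $d$ and $\beta$, such that $\kappa_m(X)<\alpha$ implies $c_m^M(X)<\beta$.
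\item The inequality $\kappa_m(X)<\alpha$ is decidable from $m$, rational $X$ and rational $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), restrict $E_{\Mat_{2^l}}$ to a copy of $\Mat_{2^m}$.

For (2), let $v,\Phi$ attain the minimum. Choose a matrix subalgebra $A\subseteq M$ containing the given $\Mat_{2^l}$ and a copy of $\Mat_{2^m}$. The map $\Phi\circ E_{\Mat_{2^m}}$ on $A$ has a Kraus form $z\mapsto\sum b_rzb_r^*$. It is unital and trace-preserving, so $\sum b_rb_r^*=\sum b_r^*b_r=1$. Moreover
\[
\sum_r\|b_rv_k-X_kb_r\|_2^2=2-2\operatorname{Re}\tau(X_k^*\Phi(v_k))<2\alpha .
\]
Now apply Fact \ref{haagerup}, with $\alpha=\beta'/2$.

For (3), describe $\Phi$ by its Choi matrix. The inequality becomes a first-order sentence about the real field, and Tarski's decision procedure applies.
\end{proof}

\subsection{Pauli groups}

Let $M$ be a II$_1$ factor and $\mu=\{\pm1,\pm i\}$.

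\begin{defn}
A \textbf{Pauli group} in $M$ is a finite group $\mu\le P\le U(M)$ such that $g^2=\pm1$ for all $g\in P$, and every $g\in P\setminus\mu$ anticommutes with some element of $P$.
\end{defn}

Commutators in $P$ are $\pm1$, and they define a nondegenerate alternating form on the $\F_2$-vector space $P/\mu$. Its dimension is therefore $2n$ for some $n\geq 0$, the \textbf{rank} of $P$. A symplectic basis lifts to self-adjoint unitaries satisfying the relations of the standard generators of $\Mat_2^{\otimes n}$. This has the following consequences.
\begin{itemize}
\item $P$ spans a copy of $\Mat_{2^n}$. Pauli groups of each rank exist, and those of equal rank are conjugate.
\item Distinct elements of $P$ are at distance at least $\sqrt2$.
\item Every isometry of the form lifts to an automorphism of $P$ fixing $\mu$, and every such automorphism is implemented by a unitary of $M$.
\item Pauli subgroups correspond to nondegenerate subspaces. The centralizer of a Pauli subgroup is a Pauli subgroup of complementary rank.
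\end{itemize}

We need a version of the stability theorem of Gowers and Hatami \cite{GH} and De Chiffre, Ozawa and Thom \cite{DOT} that stays inside $M$. The proof is the usual dilation argument.

\begin{lem}\label{stability}
Let $G$ be a finite group with a central copy of $\mu$. Let $\phi\colon G\to U(M)$ satisfy $\phi(\zeta g)=\zeta\phi(g)$ for $\zeta\in\mu$, and $\|\phi(gh)-\phi(g)\phi(h)\|_2\le\epsilon$ for all $g,h$. Then there is a homomorphism $\rho\colon G\to U(M)$ with $\rho(\zeta)=\zeta$ for $\zeta\in\mu$ and $\|\rho(g)-\phi(g)\|_2\le13\epsilon$ for all $g$.
\end{lem}

\begin{proof}
Work in $\widetilde M=B(\ell^2G)\otimes M$ with the trace $\Tr$ for which $e=e_{1,1}\otimes1$ has trace $1$, and identify $M$ with $e\widetilde Me$. Let $\lambda$ be the left regular representation, and put
\[
V=|G|^{-1/2}\sum_he_{h,1}\otimes\phi(h^{-1}),\qquad p=VV^*.
\]
Then $V^*V=e$, $\lambda_\zeta V=\zeta V$ and $\|\lambda_gV-V\phi(g)\|_2\le\epsilon$. So the average $a$ of the $\lambda_gp\lambda_g^*$ satisfies $0\le a\le1$, $\Tr(a)=1$ and $\|a-p\|_2\le2\epsilon$.

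Both $p$ and $a$ lie under the projection $z$ on which $\lambda_\zeta=\zeta$ for all $\zeta\in\mu$. The algebra $z(\lambda(G)'\cap\widetilde M)$ is diffuse and contains $a$. It therefore contains a projection $q$ of trace $1$ with $1_{(t,1]}(a)\le q\le1_{[t,1]}(a)$ for some $t\ge0$. Since $(a-t)(q-a)\ge0$ and $\Tr(q-a)=0$, we get $\Tr(aq)\ge\Tr(a^2)$. As $a$ is the expectation of $p$ onto $\lambda(G)'\cap\widetilde M$,
\[
\|p-q\|_2^2=2-2\Tr(aq)\le2-2\Tr(a^2)=2\|p-a\|_2^2\le 9\epsilon^2 .
\]
Write $qV=W|qV|$ with $W^*W=e$ and $WW^*=q$. Then $\|W-qV\|_2\le\|e-V^*qV\|_2\le3\epsilon$ and $\|qV-V\|_2\le3\epsilon$. Hence $\rho(g)=W^*\lambda_gW$ is as required.
\end{proof}

\section{Model-theoretic preliminaries}\label{mt}

\subsection{Formulae and restricted quantifiers}

We use continuous logic for tracial von Neumann algebras \cite{FHS2}. Formulae are built from real and imaginary parts of traces of $*$-polynomials, using continuous functions and $\sup$ and $\inf$ over the unit ball. Their values are preserved by trace-preserving automorphisms. An algebra is \textbf{countably saturated} if every countable system of conditions $\varphi=0$, in countably many variables and with parameters, has a solution as soon as its finite subsystems have approximate solutions. Ultraproducts have this property.

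The following standard device is immediate from the triangle inequality (compare \cite[Fact 2.9]{AG}).

\begin{fact}\label{penalty}
Let $D$ be a nonempty subset of a metric space $Y$, let $\psi\colon Y\to\mathbb R$ be bounded and $L$-Lipschitz, and let $p\colon Y\to\mathbb R$.
\begin{enumerate}
\item If $p\ge\dist(\cdot,D)$ and $p|_D=0$, then $\inf_D\psi=\inf_Y(\psi+Lp)$ and $\sup_D\psi=\sup_Y(\psi-Lp)$.
\item If $|p-\dist(\cdot,D)|\le\eta$, these identities hold up to $L\eta$.
\end{enumerate}
\end{fact}

Taking $p(u)=\|1-u^*u\|_2$ shows that we may quantify over unitaries. All formulae constructed below are Lipschitz.

\subsection{Truth values}\label{truth}

A $[0,1]$-valued formula \textbf{holds} at a tuple if its value is $1$, and \textbf{fails} if its value is $0$. It may do neither. It \textbf{decides} a statement if it holds when the statement is true and fails when the statement is false. We read $\neg,\wedge,\vee$ as $1-(\cdot)$, $\min$, $\max$, and $\varphi\to\psi$ as $\neg\varphi\vee\psi$.

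Given a $[0,1]$-valued formula $\omega(y)$, called the \textbf{weight}, put
\[
\exists y\,\varphi=\sup_y\min(\omega(y),\varphi),\qquad \forall y\,\varphi=\neg\exists y\,\neg\varphi .
\]
Thus $\exists y\,\varphi$ holds if $\varphi$ holds at some $y$ of weight $1$. It fails exactly when $\varphi$ fails at every $y$ of positive weight. Dually, $\forall y\,\varphi$ fails if $\varphi$ fails at some $y$ of weight $1$, and holds exactly when $\varphi$ holds at every $y$ of positive weight. None of these operations increases the Lipschitz constant in a free variable that does not occur in the weight.

\section{Counting in a II$_1$ factor}\label{count}

In this section $M$ is an arbitrary II$_1$ factor. No formula or constant depends on $M$.

\subsection{Defining finite groups}

\begin{lem}\label{delta}
There is a nonnegative formula $\delta(v,y)$, $1$-Lipschitz in $v$, with $y$ a triple of variables, such that for every Pauli group $P$ in $M$ there is $y\in(M)_1^3$ with $\delta(\cdot,y)=\dist(\cdot,P)$.
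\end{lem}

\begin{proof}
For $y=(a_1,a_2,W)$ define
\begin{align*}
p(z,y)&=K(\|[a_1,z]\|_2+\|[a_2,z]\|_2),\\
q(x,y)&=\sup_{z\in(M)_1}\big(\|[x,z]\|_2-2p(z,y)\big),\\
r(x,y)&=\inf_{u\in U(M)}\big(\|WuW^*-ux\|_2+4p(u,y)\big),\\
\delta(v,y)&=\inf_{x\in(M)_1}\big(\|v-x\|_2+r(x,y)+2q(x,y)\big).
\end{align*}
These are nonnegative (take $z=0$ in $q$), and $\delta$ is $1$-Lipschitz in $v$.

Given $P$, let $B$ be its span and choose $a_1,a_2\in B$ by Fact \ref{expander}. Choose matrix units $(e_{g,h})_{g,h\in P}$ in $B^c$ with $\sum_he_{h,h}=1$, and put $W=\sum_he_{h,h}h$.

Tensoring the expander inequality with $L^2(B^c)$ gives $\|z-E_{B^c}(z)\|_2\le p(z,y)$, and $p$ vanishes on $B^c$. By Fact \ref{penalty}, $q(x,y)=\sup_{z\in(B^c)_1}\|[x,z]\|_2$. So $q$ vanishes on $(B)_1$, and it dominates the distance to $(B)_1$ by \eqref{avg}. Similarly, by \eqref{polar},
\[
r(x,y)=\inf_{u\in U(B^c)}\|WuW^*-ux\|_2 .
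\]
For $x\in(B)_1$ and $u\in U(B^c)$ we have
\[
\|WuW^*-ux\|_2^2=\sum_{g,h\in P}\|e_{g,g}ue_{h,h}\|_2^2\,\|gh^{-1}-x\|_2^2 .
\]
The coefficients sum to $1$, so this is at least $\dist(x,P)^2$. Equality holds for $u=\sum_he_{gh,h}$ with $g\in P$ nearest to $x$. Hence $r(\cdot,y)=\dist(\cdot,P)$ on $(B)_1$. One more use of Fact \ref{penalty} gives
\[
\delta(v,y)=\inf_{x\in(B)_1}\big(\|v-x\|_2+\dist(x,P)\big)=\dist(v,P).\qedhere
\]
\end{proof}

We call a triple $y$ as in the lemma an \textbf{exact code} for $P$. For an arbitrary triple $y$, and $\psi$ which is $2$-Lipschitz in $u$, we abbreviate
\[
\inf_{u\in y}\psi=\inf_{u\in U(M)}(\psi+2\delta(u,y)),\qquad
\sup_{u\in y}\psi=\sup_{u\in U(M)}(\psi-2\delta(u,y)).
\]
If $\delta(\cdot,y)$ is within $\eta$ of the distance to a set $D\subseteq U(M)$, these are within $2\eta$ of $\inf_D\psi$ and $\sup_D\psi$.

\subsection{Codes}

Let $T(y)$ be the maximum of the following five formulae, in which $u,v$ are unitaries:
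\begin{gather*}
\sup_u\inf_v\max\big(\delta(v,y),\ \big|\|u-v\|_2-\delta(u,y)\big|\big),\\
\delta(i1,y),\qquad
\sup_{u\in y}\sup_{v\in y}\delta(uv,y),\qquad
\sup_{u\in y}\dist(u^2,\{\pm1\}),\\
\sup_{u\in y}\min\Big(\dist(u,\mu),\ \inf_{v\in y}\|uv+vu\|_2\Big).
\end{gather*}
Then $T\ge0$, and $T$ vanishes on exact codes.

\begin{lem}\label{dichotomy}
There are absolute constants $C,\epsilon_0>0$ with the following property. If $T(y)<\epsilon\le\epsilon_0$, there is a nonempty set $D_y\subseteq U(M)$ with $|\delta(\cdot,y)-\dist(\cdot,D_y)|\le C\epsilon$ on $U(M)$, such that either
\begin{enumerate}
\item $D_y$ is a Pauli group, or
\item for each $n$, some Pauli group of rank $n$ lies in the closed $C\epsilon$-neighborhood of $D_y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a\approx b$ if $\|a-b\|_2=O(\epsilon)$, with an absolute implied constant. Put $D=\{v\in U(M):\delta(v,y)<\epsilon\}$. The first formula in $T$ and the Lipschitz property of $\delta$ give $D\ne\emptyset$ and $|\delta(\cdot,y)-\dist(\cdot,D)|\le\epsilon$ on $U(M)$. The other four formulae then give:
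\begin{itemize}
\item $i1$, and every product of two elements of $D$, is within $O(\epsilon)$ of $D$;
\item $u^2\approx\pm1$ for $u\in D$;
\item each $u\in D$ is within $O(\epsilon)$ of $\mu$, or satisfies $uv\approx-vu$ for some $v\in D$. In the second case $|\tau(u)|=O(\epsilon)$.
\end{itemize}
In particular, the elements of $\mu$ and the adjoints $u^*\approx\pm u$ of elements of $D$ are within $O(\epsilon)$ of $D$.

Let $u,v\in D$. Apply the last item to an element of $D$ near $u^*v$. It shows that either $u\approx v$ or $\|u-v\|_2\ge\sqrt2-O(\epsilon)$. So for small $\epsilon_0$, the relation $\|u-v\|_2<1$ is an equivalence relation on $D$, with classes of diameter $O(\epsilon)$.

Let $G$ be the set of classes, and let $[u][v]$ be the class near $uv$. Since distinct classes are far apart, every approximate identity above becomes exact in $G$. Thus $G$ is a group with a central copy of $\mu$, all squares in $G$ are $\pm1$, and each element outside $\mu$ anticommutes with some element. Hence $G/\mu$ is an $\F_2$-vector space with a nondegenerate alternating form.

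Let $G_0\le G$ be the preimage of a nondegenerate subspace of finite dimension $2n$. Choose a representative in $D$ for one element of each $\mu$-orbit in $G_0$, and extend by $\phi(\zeta g)=\zeta\phi(g)$. This map has multiplicative defect $O(\epsilon)$. Lemma \ref{stability} gives a homomorphism $\rho\approx\phi$ fixing $\mu$. It is injective because the classes are far apart. So $\rho(G_0)$ is a Pauli group of rank $n$ within $O(\epsilon)$ of $D$.

If $G$ is finite, take $G_0=G$ and $D_y=\rho(G)$. If $G$ is infinite, splitting off hyperbolic planes gives subspaces as above for every $n$, and we take $D_y=D$.
\end{proof}

Fix $0<\eta\le10^{-3}$. Put $\epsilon=\min(\epsilon_0,\eta/C)$ and $\Code(y)=\max(0,1-T(y)/\epsilon)$. A \textbf{code} is a triple with $\Code(y)>0$. For each code fix a set $D_y$ as in the lemma, with $D_y=P$ if $y$ is an exact code for $P$. The \textbf{size} $|y|$ is the rank of $D_y$ in case (1), and is $\infty$ otherwise. We speak of finite and infinite codes accordingly.

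Unless another weight is specified, $\exists$ and $\forall$ refer to the weight $\Code$. Each $n\in\N$ is the size of an exact code, and exact codes have weight $1$.

\begin{lem}\label{link}
For every $d$ there is a formula $c(x,y)$, $1$-Lipschitz in $x=(x_1,\dots,x_d)$, such that $|c(x,y)-c^M_{|y|}(x)|\le8\eta$ for every finite code $y$.
\end{lem}

\begin{proof}
Put
\begin{align*}
q'(v,y)&=\sup_{z\in(M)_1}\Big(\|[v,z]\|_2-2\sup_{u\in y}\|[z,u]\|_2\Big),\\
c(x,y)&=\inf_{w\in U(M)}\ \inf_{v\in U(M)^d}\ \max_{k\le d}\big(\|x_k-wv_kw^*\|_2+2q'(v_k,y)\big).
\end{align*}
Replacing $\sup_{u\in y}$ by $\sup_{u\in D_y}$ changes $c$ by at most $8\eta$. Let $B$ be the span of $D_y$. After this replacement, \eqref{avg} and Fact \ref{penalty} give $q'(v,y)=\sup_{z\in(B^c)_1}\|[v,z]\|_2$. So $2q'$ vanishes on $U(B)$, and on unitaries it dominates the distance to $U(B)$, by \eqref{avg} and \eqref{polar}. The resulting infimum is therefore $c^M_{|y|}(x)$.
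\end{proof}

\subsection{Arithmetic on codes}

Let $s\mapsto\cut s$ be the continuous function that is $1$ for $s\le1/100$, is $0$ for $s\ge1/50$, and is affine in between.

\begin{lem}\label{order}
There is a formula, written $y\le y'$, which decides $|y|\le|y'|$ whenever $y,y'$ are codes and at least one of them is finite.
\end{lem}

\begin{proof}
Take $\cut{\inf_{w\in U(M)}\sup_{u\in y}\delta(wuw^*,y')}$. The expression inside the brackets is within $3\eta$ of
\[
s=\inf_w\sup_{u\in D_y}\dist(wuw^*,D_{y'}).
\]
If $y$ is finite and $|y|\le|y'|$, then $s\le\eta$, because Pauli groups of equal rank are conjugate. Suppose $y'$ is finite and $|y|>|y'|$. Then the $\eta$-neighborhood of $D_y$ contains a $\sqrt2$-separated set with more elements than $D_{y'}$. By the pigeonhole principle, $s\ge\sqrt2/2-\eta$.
\end{proof}

We write $y<y'$ for $\neg(y'\le y)$, and $y=y'$ for $(y\le y')\wedge(y'\le y)$. These also decide the corresponding statements about sizes when one of the codes is finite.

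\begin{lem}\label{arith}
There are formulae which decide $|y|+|y'|=|z|$ and ``$|y|$ divides $|z|$'' for all finite codes $y,y',z$.
\end{lem}

\begin{proof}
Put $S=D_z$. We first show that first-order statements about the elements of $S$, its Pauli subgroups, and its automorphisms fixing $\mu$ can be decided. Represent these three sorts of objects by
\begin{itemize}
\item unitaries $u$, with weight $\cut{\delta(u,z)}$;
\item triples $a$, with weight $\Code(a)\wedge\cut{\sup_{u\in a}\delta(u,z)}$;
\item unitaries $w$, with weight $\cut{\sup_{u\in z}\delta(wuw^*,z)}$.
\end{itemize}
If the weight is positive, then $u$, each element of $D_a$, or each element of $wSw^*$, respectively, is within $1/40$ of $S$. In particular $a$ is finite. Since $S$ is $\sqrt2$-separated, rounding to the nearest element of $S$ is an injective homomorphism fixing $\mu$, both on $D_a$ and on $wSw^*$. So $u$, $a$, $w$ determine an element $g$, a Pauli subgroup $P$ of rank $|a|$, and an automorphism $\theta$. Conversely, every object has a representative of weight $1$.

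The relations $gg'=g'g$, $g\in P$ and $\theta(g)\in P$ are detected by
\[
\|[u,u']\|_2,\qquad\delta(u,a),\qquad\delta(wuw^*,a).
\]
Each of these is at most $1/5$ when the relation is true and at least $1$ when it is false. So, after a cutoff, they decide the relations. The relation $\operatorname{rank}P=|y|$ is decided by $a=y$. By \S\ref{truth} and induction, each first-order statement in these relations is decided by a formula.

Now $|y|+|y'|=|z|$ if and only if $S$ has Pauli subgroups $P,P'$ of ranks $|y|,|y'|$ such that $P'$ is the centralizer of $P$. Next, put $n=|y|$ and $m=|z|$. We claim that $n\mid m$ if and only if there is an automorphism $\theta$ of $S$ fixing $\mu$ such that
\begin{quote}
every nonabelian $\theta$-invariant Pauli subgroup contains a nonabelian $\theta$-invariant Pauli subgroup of rank $n$.
\end{quote}
If such a $\theta$ exists, we can repeatedly split off an invariant subgroup of rank $n$ and pass to its centralizer. Hence $n\mid m$.

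For the converse, the case $m=0$ is trivial, so let $n\ge1$ divide $m$. Let $F$ be the field with $4^n$ elements and write $\bar b=b^{2^n}$. On $F^{m/n}$ consider the Hermitian form $h(v,v')=\sum v_k\bar v'_k$. Then $\Tr_{F/\F_2}\circ h$ is a nondegenerate alternating form, so we may identify this space with $S/\mu$. Let $\zeta\in F^\times$ have order $2^n+1$. Multiplication by $\zeta$ preserves $h$; let $\theta$ be a lift of it. The order of $2$ modulo $2^n+1$ is $2n$, so $\F_2[\zeta]=F$. The invariant subspaces are therefore the $F$-subspaces. A nonzero nondegenerate one contains a vector $v$ with $h(v,v)\ne0$, and then $Fv$ is invariant, nondegenerate and of dimension $2n$ over $\F_2$.
\end{proof}

\subsection{Partial computable functions}

Call a formula about $\N$ \textbf{bounded} if it uses the relations $\le$, $a+b=c$ and $a\mid b$, and each quantifier is bounded by a variable. An infinite code is never below a finite one. So by Lemmas \ref{order} and \ref{arith}, the translation of a bounded formula decides it at all finite codes.

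Every computably enumerable relation has the form $\exists t\,\chi$ with $\chi$ bounded. Indeed, it is existentially definable from addition and multiplication \cite{Mat}. As in \cite{Robinson}, multiplication is recovered from $\operatorname{lcm}(a,a+1)=a(a+1)$ and
\[
(a+b)(a+b+1)=a(a+1)+b(b+1)+2ab,
\]
and the least common multiple has a bounded definition. One then bounds all the witnesses by $t$.

We have no control over addition and divisibility at infinite codes. The next lemma limits the consequences.

\begin{lem}\label{rosser}
For each partial computable function $\psi$ on $\N$ there is a formula $\Psi(j,s)$ with the following property. For every II$_1$ factor $M$ there is a total function $\psi_M\colon\N\to\N$ extending $\psi$ such that, for all finite codes $j$:
\begin{enumerate}
\item if $\psi(|j|)$ is defined, then $\Psi(j,s)$ decides $|s|=\psi(|j|)$ for all codes $s$;
\item if $s$ is finite and $\Psi(j,s)$ does not fail, then $|s|=\psi_M(|j|)$.
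\end{enumerate}
\end{lem}

\begin{proof}
Write the graph of $\psi$ as $\exists t\,\chi(j,s,t)$, where $\chi$ is bounded and implies $s\le t$. Define
\begin{align*}
\Psi_0(j,s)&=\exists t\,\big[\chi(j,s,t)\wedge\forall t'<t\ \forall s'\le t'\,(\chi(j,s',t')\to s'=s)\big],\\
\Psi_1(j,s)&=\exists j'\,\exists s'\,\big[j'=j\wedge s'=s\wedge\Psi_0(j',s')\big],\\
\Psi_2(j,s)&=\Psi_1(j,s)\wedge\forall s'<s\ \neg\Psi_1(j,s'),
\end{align*}
and $\Psi=\max(0,2\Psi_2-1)$. At finite codes, the value of $\Psi_1$ depends only on their sizes.

Suppose that $\psi(|j|)=n$, with witness $t_0\in\N$, and let $s$ be finite. If $|s|=n$, an exact code of size $t_0$ shows that $\Psi_0(j,s)$ holds. Suppose $|s|\ne n$. For finite $t$, the first conjunct fails. For infinite $t$, the second conjunct fails, as is seen from exact codes $t',s'$ of sizes $t_0,n$. Thus $\Psi_0$ decides $|s|=n$ for finite $s$, and hence so do $\Psi_1$ and $\Psi_2$. For infinite $s$, an exact code $s'$ of size $n$ makes $\Psi_2$ fail. This proves (1).

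For (2), suppose that $\Psi(j_1,s_1)$ and $\Psi(j_2,s_2)$ are positive, where all four codes are finite, $|j_1|=|j_2|$ and $|s_1|<|s_2|$. The first inequality gives $\Psi_1(j_1,s_1)>1/2$. The second, tested at an exact code $s'$ of size $|s_1|$, gives $1-\Psi_1(j_1,s_1)>1/2$. This is impossible. So for each $|j|$ at most one finite size $|s|$ occurs. Let $\psi_M(|j|)$ be that size, or $0$ if there is none.
\end{proof}

In particular, for each decidable $S\subseteq\N$ there is a formula ``$j\in S$'' which decides $|j|\in S$ at finite codes. Take $\exists s\,[\Psi(j,s)\wedge\exists s'(s'<s)]$, where $\Psi$ is associated with the indicator function of $S$.

\section{Generalized Jung pairs}\label{pairs}

\subsection{The case of embeddable algebras}

Let $N$ be separable, embeddable and non-amenable. Fix a dense sequence $(x_k)_{k\ge1}$ in $U(N)$, and take $d,\gamma$ from Lemma \ref{gap}. When $\kappa_m$, $c_m^M$ or a formula in $d$ variables is applied to a longer tuple, it is applied to the first $d$ entries.

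By Lemma \ref{kappa}(2), we can choose rationals $0<\alpha\le\beta$ such that, for all $m$, $X$ and $M$,
\begin{equation}\label{constants}
\kappa_m(X)<2\beta\ \Rightarrow\ c_m^M(X)<\gamma,\qquad
\kappa_m(X)<\alpha\ \Rightarrow\ c_m^M(X)<\beta .
\end{equation}

A \textbf{moment condition} $O$ consists of an integer $d'\ge d$ and finitely many requirements. Each requirement says that the real or imaginary part of the trace of a given $*$-monomial in $d'$ unitaries lies in a given open interval with rational endpoints. We call $O$ \textbf{valid} if $(x_1,\dots,x_{d'})$ satisfies it.

\begin{lem}\label{search}
If $O$ is valid and $a\in\N$, then some rational tuple $X$ of unitaries in some $\Mat_{2^l}$ satisfies $O$ and has $\kappa_a(X)\ge2\beta$.
\end{lem}

\begin{proof}
Since $N$ is embeddable, there are rational unitary tuples $X^{(r)}$ in $\Mat_{2^{l_r}}\subseteq\R$, of increasing length, whose moments converge to those of $(x_k)$. They eventually satisfy $O$. Suppose that $\kappa_a(X^{(r)})<2\beta$ for all large $r$. Then $c_a^\R(X^{(r)})<\gamma$ by \eqref{constants}. In the resulting embedding $N\hookrightarrow\R^\U$, the elements $x_1,\dots,x_d$ are within $\gamma$ of a copy of $\Mat_{2^a}$. This contradicts Lemma \ref{gap}.
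\end{proof}

The following proposition is the core of the paper.

\begin{prop}\label{key}
There are formulae $f_0,f_1,\dots$ in $d$ variables, all $(2/\alpha)$-Lipschitz, with the following property. Let $O$ be valid and let $\sigma\in\{0,1\}^\N$ be finitely supported. Then there is a finite set $\mathcal X$ of unitary tuples in some $\Mat_{2^L}$, all satisfying $O$, such that for every embedding of $\Mat_{2^L}$ into a II$_1$ factor $M$, some $X\in\mathcal X$ satisfies
\[
f_r^M(X)=\sigma_r\qquad\text{for all }r\in\N .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a partial computable function.} Effectively enumerate as $(O_e,\sigma^e)_{e\in\N}$ all pairs consisting of a moment condition, valid or not, and a finitely supported binary sequence. Partition $\N$ into the blocks
\[
J_e=\{n:2^e-1\le n<2^{e+1}-1\}.
\]
Thus $J_e$ has $2^e$ elements, and only $2^e-1$ integers precede it.

For each $e$, treat the $n\in J_e$ in increasing order. Put $a_n=0$ for the first one, and $a_n=b_{n-1}$ for the others. Search for an integer $b_n$ and a rational unitary tuple $X^n$ in $\Mat_{2^{b_n}}$ which satisfies $O_e$ and has $\kappa_{a_n}(X^n)\ge2\beta$. If one is found, put
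\[
\psi(n)=\min\{s:\kappa_s(X^n)<\alpha\}.
\]
If a search does not terminate, $\psi$ is undefined at $n$ and on the rest of the block. By Lemma \ref{kappa}(3), $\psi$ is partial computable. By Lemma \ref{search}, it is defined on all of $J_e$ when $O_e$ is valid.

When $\psi(n)$ is defined, Lemma \ref{kappa}(1) and \eqref{constants} give, in every II$_1$ factor $M$,
\begin{equation}\label{profile}
\begin{gathered}
c^M_{a_n}(X^n)\ge2\beta,\qquad c^M_{b_n}(X^n)=0,\\
c^M_{\psi(n)}(X^n)<\beta,\qquad c_m^M(X^n)\ge\alpha\quad(m<\psi(n)).
\end{gathered}
\end{equation}
It follows that $\psi(n)$ lies in the interval $I_n=(a_n,b_n]$. Within one block these intervals are pairwise disjoint.

\emph{Step 2: the formulae.} Apply \S\ref{count} with $\eta=\min(10^{-3},\alpha/32)$, so that the error in Lemma \ref{link} is at most $\alpha/4$. Let $\Psi$ be the formula given by Lemma \ref{rosser} for $\psi$.

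Let $\Far(x,m)$ be $0$ when $c(x,m)\le\alpha/4$ and $1$ when $c(x,m)\ge3\alpha/4$. Let $\Near(x,m)$ be $1$ when $c(x,m)\le\beta+\alpha/4$ and $0$ when $c(x,m)\ge2\beta-\alpha/4$. Interpolate affinely in both cases. These formulae are $(2/\alpha)$-Lipschitz in $x$. For a finite code $m$:
\begin{itemize}
\item $\Far(x,m)$ holds if $c^M_{|m|}(x)\ge\alpha$, and fails if $c^M_{|m|}(x)=0$;
\item $\Near(x,m)$ holds if $c^M_{|m|}(x)\le\beta$, and fails if $c^M_{|m|}(x)\ge2\beta$.
\end{itemize}
Let $S_r$ be the decidable set $\bigcup\{J_e:\sigma^e_r=1\}$, and define
\begin{align*}
\Match(x,j)&=\exists s\,\big[\Psi(j,s)\wedge\Near(x,s)\wedge\forall m<s\ \Far(x,m)\big],\\
f_r(x)&=\exists j\,\big[j\in S_r\wedge\Match(x,j)\wedge\forall j'<j\ \neg\Match(x,j')\big].
\end{align*}
Each $f_r$ is $(2/\alpha)$-Lipschitz.

\emph{Step 3: matching.} Given $O$ and $\sigma$, choose $e$ with $(O_e,\sigma^e)=(O,\sigma)$. Put $\mathcal X=\{X^n:n\in J_e\}$, viewed in a common matrix algebra, and embed that algebra in $M$. We claim that for $n\in J_e$ and every finite code $j$:
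\begin{enumerate}
\item[(a)] if $|j|=n$, then $\Match(X^n,j)$ holds;
\item[(b)] if $\psi_M(|j|)\notin I_n$, then $\Match(X^n,j)$ fails.
\end{enumerate}
For (a), take an exact code $s$ of size $\psi(n)$ and use \eqref{profile}.

For (b), suppose that $\Match(X^n,j)$ does not fail. Then there is a code $s$ at which none of the three conjuncts fails. If $|s|>b_n$, which includes the case $|s|=\infty$, then an exact code $m$ of size $b_n$ makes the third conjunct fail. If $|s|\le a_n$, then $c^M_{|s|}(X^n)\ge2\beta$, so the second conjunct fails. Hence $s$ is finite and $|s|\in I_n$. Lemma \ref{rosser}(2) gives $\psi_M(|j|)=|s|\in I_n$.

\emph{Step 4: counting.} There are $2^e$ disjoint intervals $I_n$ with $n\in J_e$, and at most $2^e-1$ values $\psi_M(k)$ with $k<\min J_e$. Choose $n\in J_e$ such that $I_n$ contains none of these values. For $k\in J_e\setminus\{n\}$ we have $\psi_M(k)=\psi(k)\in I_k$, so $\psi_M(k)\notin I_n$ as well. By (b), $\Match(X^n,j)$ fails whenever $|j|<n$.

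Now evaluate the bracket in $f_r(X^n)$ at a code $j$. If $|j|<n$, the second conjunct fails. If $|j|>n$, finite or not, then by (a) an exact code $j'$ of size $n$ makes the third conjunct fail. If $|j|=n$, the second and third conjuncts hold, and the first decides $n\in S_r$. Therefore $f_r^M(X^n)=\sigma_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $t\in\{0,1\}^\N$. Consider the following conditions on a sequence $(u_k)_{k\ge1}$ in $\cM$: the $u_k$ are unitaries with the same $*$-moments as the $x_k$, and $f_r(u_1,\dots,u_d)=t_r$ for all $r$. Apply Proposition \ref{key} in the II$_1$ factor $\cM$, with $\sigma$ a truncation of $t$. It shows that every finite set of these conditions is approximately satisfiable. By saturation they have a common solution, and $x_k\mapsto u_k$ extends to an embedding $\pi_t$.

Suppose that $s_r\neq t_r$ and $\Theta\in\Aut(\cM)$. Then $f_r$ takes the value $s_r$ at $(\Theta\pi_s(x_k))_{k\le d}$ and the value $t_r$ at $(\pi_t(x_k))_{k\le d}$. These tuples are therefore at distance at least $c=\alpha/2$.

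It remains to recall the standard argument for amenable $N$. Such an algebra is hyperfinite \cite{Connes}, so it embeds in $\R\subseteq M^\U$. Two embeddings of $N$ into $M^\U$ are unitarily conjugate on each finite-dimensional subalgebra. By saturation, they are unitarily conjugate on $N$.
\end{proof}

\subsection{The space $\HOM_A(N,M^\U)$}

This is the set of embeddings $N\hookrightarrow M^\U$ modulo automorphic equivalence \cite[\S4.2]{AGK}, with the metric
\[
d_A([\pi],[\rho])=\inf_{\Theta\in\Aut(M^\U)}\sum_k2^{-k}\|\pi(x_k)-\Theta(\rho(x_k))\|_2 .
\]

\begin{cor}
Let $N$ be separable and embeddable, and let $M$ be a separable II$_1$ factor. If $N$ is amenable, $\HOM_A(N,M^\U)$ is a point. Otherwise its cardinality and its density character both equal $2^{\aleph_0}$.
\end{cor}

\begin{proof}
The classes $[\pi_t]$ are $2^{-d}c$-separated, and $M^\U$ contains only $2^{\aleph_0}$ sequences.
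\end{proof}

The proof of Theorem \ref{A} also applies to many non-embeddable algebras.

\begin{cor}
Let $N$ be a non-amenable separable embeddable II$_1$ factor, and let $Q$ be any separable tracial von Neumann algebra. There is no II$_1$ factor $M$ for which $(N\otimes Q,M)$ is a generalized Jung pair.
\end{cor}

\begin{proof}
Suppose $N\otimes Q\subseteq M^\U$, and place the algebra $\Mat_{2^L}$ of Proposition \ref{key} inside $N\otimes1$. The tuples in $\mathcal X$ then commute with $Q$, and the trace factorizes on products of their monomials with elements of $Q$. We may add these requirements to the conditions defining $\pi_t$. Each $\pi_t$ then extends to an embedding of $N\otimes Q$.
\end{proof}

\subsection{Targets with center}

Let $M$ be a tracial von Neumann algebra with center $Z$ and center-valued trace $\ctr$. For a formula $\varphi$, define the self-adjoint element $\varphi^Z(a)\in Z$ by using $\ctr$ in place of $\tau$, functional calculus for the connectives, and the lattice operations of $Z_{\mathrm{sa}}$ for the quantifiers. Every automorphism $\Theta$ of $M$ satisfies $\Theta(\varphi^Z(a))=\varphi^Z(\Theta(a))$.

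For a character $\omega$ of $Z$, the quotient $M_\omega$ of $M$ by $\{a:\omega(\ctr(a^*a))=0\}$ is a finite factor with trace induced by $\omega\circ\ctr$ \cite[\S V.5]{Tak}. It is of type II$_1$ when $M$ is. The next lemma is a form of \L o\'s's theorem; see Gao and Jekel \cite[Theorem 3.18]{GJ} for a general version.

\begin{lem}\label{los}
For every formula $\varphi$:
\begin{enumerate}
\item $\omega(\varphi^Z(a))=\varphi^{M_\omega}(a_\omega)$, where $a_\omega$ is the image of $a$ in $M_\omega$;
\item in an ultraproduct $\prod_{k\to\U}M_k$ we have $\varphi^Z((a_k)_\U)=(\varphi^Z(a_k))_\U$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $\varphi$, for a central projection $p$ the element $p\varphi^Z(a)$ depends only on $pa$. Let $\varphi=\sup_b\psi(\cdot,b)$ and $\epsilon>0$. Under each nonzero central projection there is another one on which $\psi^Z(a,b)\ge\varphi^Z(a)-\epsilon$ for some $b\in(M)_1$. Patching along a maximal orthogonal family gives a single $b\in(M)_1$ with $\psi^Z(a,b)\ge\varphi^Z(a)-\epsilon$.

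Both assertions now follow by induction. These witnesses handle the quantifiers, since contractions lift from the quotients. The atomic case of (2) holds because the center and the center-valued trace of an ultraproduct are computed coordinatewise, by Dixmier's averaging theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\cM=\prod_{k\to\U}M_k$ with each $M_k$ of type II$_1$, and fix $t\in\{0,1\}^\N$. For $k\ge1$ choose a valid condition $O_k$ that determines, up to $1/k$, the moments of degree at most $k$ in the first $k$ variables. Apply Proposition \ref{key} to $O_k$ and $\sigma=(t_0,\dots,t_k,0,0,\dots)$, and embed the resulting $\Mat_{2^L}$ in $M_k$. By Lemma \ref{los}(1), the open sets
\[
\{\omega:|\omega(f_r^Z(X))-t_r|<1/k\text{ for all }r\le k\},\qquad X\in\mathcal X,
\]
cover the spectrum of the center of $M_k$. This space is compact and totally disconnected, so the cover is refined by a partition $1=\sum_Xp_X$ into central projections.

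The tuple $Y^k=\sum_Xp_XX$ satisfies $O_k$, because its moments are convex combinations of those of the $X$. Also $\|f_r^Z(Y^k)-t_r\|\le1/k$ for $r\le k$. By Lemma \ref{los}(2), the $Y^k$ define an embedding $\pi_t\colon N\hookrightarrow\cM$ at which $f_r^Z$ equals the scalar $t_r$ for every $r$. Automorphisms fix scalars, so the $\pi_t$ are pairwise inequivalent.

For the second assertion, let $N$ be non-amenable and write $N=N_{\mathrm I}\oplus N_{\mathrm{II}}$ according to type. Then $N_{\mathrm{II}}$ is non-amenable and embeddable. Take two inequivalent embeddings $N_{\mathrm{II}}\hookrightarrow N_{\mathrm{II}}^\U$, and extend both by the diagonal embedding of $N_{\mathrm I}$. An automorphism of $N^\U$ carrying one extension to the other would fix the unit of $N_{\mathrm{II}}$, and so would restrict to $N_{\mathrm{II}}^\U$. Hence $N$ does not have the generalized Jung property.
\end{proof}

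\subsection{The general case}

The proof of Theorem \ref{C} does not use \S\ref{count}. It combines spectral gap in free products with inner asymptotic commutativity, a property discussed in \cite[\S6.2]{AGK}. We need two results from \cite[Lemmas 2.2 and 2.4]{HaaDec}, the first going back to \cite{Connes}. A non-amenable II$_1$ factor contains unitaries $x_1,\dots,x_d$ with $\|\sum x_k\otimes\bar x_k\|_{\min}<d$. For arbitrary operators,
\[
\Big\|\sum a_k\otimes\bar b_k\Big\|_{\min}^2\le\Big\|\sum a_k\otimes\bar a_k\Big\|_{\min}\Big\|\sum b_k\otimes\bar b_k\Big\|_{\min}.
\]
Together they give $\nu>0$ such that
\begin{equation}\label{coarse}
\sum_k\|x_k\xi-\xi v_k\|^2\ge\nu\|\xi\|^2
\end{equation}
for any unitaries $v_k$ in a tracial von Neumann algebra $Q$ and any vector $\xi$ in a multiple of the coarse $N$--$Q$ bimodule.

\begin{proof}[Proof of Theorem \ref{C}]
Let $Q=(\bigotimes_{k\geq1}N)\rtimes S_\infty^{\mathrm{fin}}$, where the finitely supported permutations permute the tensor factors. Identify $N$ with the first factor. A finite subset of $Q$ almost commutes, uniformly on the unit ball, with every sufficiently distant tensor factor. Using transpositions coordinatewise, we obtain:
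\begin{enumerate}
\item[(i)] for each countable subset of $Q^\U$ there is a unitary $w\in Q^\U$ such that $wNw^*$ commutes with that subset.
\end{enumerate}
Let $L=Q_0*Q_1$ be the free product of two copies of $Q$, and write $x^0,x^1$ for the two copies of $x\in N$. The $Q_0$--$Q_0$ bimodule $L^2(L)\ominus L^2(Q_0)$ and the $Q_1$--$Q_0$ bimodule $L^2(L)$ are multiples of coarse bimodules. Applying \eqref{coarse} coordinatewise gives:
\begin{enumerate}
\item[(ii)] an element of $L^\U$ which commutes with all the $x_k^0$ lies in $Q_0^\U$;
\item[(iii)] if $\xi\in L^\U$, $v_k\in U(Q_0^\U)$ and $x_k^1\xi=\xi v_k$ for all $k\le d$, then $\xi=0$.
\end{enumerate}

Put $M=\Mat_2(L)$, and consider the embeddings $\pi(x)=\diag(x^0,x^0)$ and $\rho(x)=\diag(x^0,x^1)$. Suppose that $\Theta\circ\rho=\pi$ with $\Theta\in\Aut(M^\U)$. The projection $p=\Theta(e_{11})$ commutes with $\pi(N)$, so $p\in\Mat_2(Q_0^\U)$ by (ii). Since $\tau(p)=1/2$, there is a unitary $s\in\Mat_2(Q_0^\U)$ with $sps^*=1-p$. Apply (i) to the matrix entries of $p$ and $s$ and to the $x_k^0$. We obtain a unitary conjugate of $\pi$ whose range commutes with $p$, $s$ and the $\pi(x_k)$.

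Now apply $\Theta^{-1}$. We obtain a unitary conjugate $\rho'$ of $\rho$ whose range commutes with $e_{11}$, with the $\rho(x_k)$, and with a unitary that conjugates $e_{11}$ to $e_{22}$. The first of these properties gives $\rho'=\diag(\rho_0,\rho_1)$. The second and (ii) give $\rho_0(N)\subseteq Q_0^\U$. The third shows that $\rho_1$ is unitarily conjugate to $\rho_0$. Hence there is a unitary $u\in M^\U$ with
\[
\rho(x)\,u=u\,\diag(\rho_0(x),\rho_0(x))\qquad(x\in N).
\]
By (iii), the second row of $u$ is zero, which is a contradiction.
\end{proof}

\begin{cor}
There are separable II$_1$ factors $N,M_1,M_2$, with $N$ contained in both $M_1$ and $M_2$, such that $(N,M_1)$ is a generalized Jung pair and $(N,M_2)$ is not, provided the Continuum Hypothesis holds. No such $N$ is embeddable.
\end{cor}

\begin{proof}
Under that hypothesis, \cite[Theorem 3.3.1]{AGK} gives a non-embeddable $N$ with the generalized Jung property. Take $M_1=N$, and take $M_2$ from Theorem \ref{C}. The last sentence follows from Theorem \ref{A}.
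\end{proof}

The Continuum Hypothesis is the setting in which Sherman's question is posed in \cite{AGK}, and it enters this paper only through the quoted example. Our results leave the following open.

\begin{question}
Which non-embeddable separable II$_1$ factors $N$ belong to at least one generalized Jung pair $(N,M)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ALT} V.~Alekseev, J.~Liu and A.~Thom, \emph{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761.

\bibitem{AT} V.~Alekseev and A.~Thom, \emph{The metric theory of tracial matrix algebras does not converge}, arXiv:2611.22822.

\bibitem{AG} H.~Ando and I.~Goldbring, \emph{Matrix ultraproducts have trivial fundamental group}, arXiv:2611.18328.

\bibitem{AGK} S.~Atkinson, I.~Goldbring and S.~Kunnawalkam Elayavalli, \emph{Factorial relative commutants and the generalized Jung property for II$_1$ factors}, Adv. Math. \textbf{396} (2022), 108107. Numbering follows arXiv:2004.02293.

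\bibitem{AK} S.~Atkinson and S.~Kunnawalkam Elayavalli, \emph{On ultraproduct embeddings and amenability for tracial von Neumann algebras}, Int. Math. Res. Not. (2021); arXiv:1907.03359.

\bibitem{Brown} N.~P.~Brown, \emph{Topological dynamical systems associated to II$_1$-factors}, with an appendix by N.~Ozawa, Adv. Math. \textbf{227} (2011), 1665--1699.

\bibitem{Connes} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{DOT} M.~De Chiffre, N.~Ozawa and A.~Thom, \emph{Operator algebraic approach to inverse and stability theorems for amenable groups}, Mathematika \textbf{65} (2019), 98--118.

\bibitem{FHS2} I.~Farah, B.~Hart and D.~Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014), 477--505.

\bibitem{GJ} D.~Gao and D.~Jekel, \emph{Elementary equivalence and disintegration of tracial von Neumann algebras}, arXiv:2410.05529.

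\bibitem{GH} W.~T.~Gowers and O.~Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, Sb. Math. \textbf{208} (2017), 1784--1817.

\bibitem{HaaNew} U.~Haagerup, \emph{A new proof of the equivalence of injectivity and hyperfiniteness for factors on a separable Hilbert space}, J. Funct. Anal. \textbf{62} (1985), 160--201.

\bibitem{HaaDec} U.~Haagerup, \emph{Injectivity and decomposition of completely bounded maps}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 170--222.

\bibitem{Haa89} U.~Haagerup, \emph{The injective factors of type III$_\lambda$, $0<\lambda<1$}, Pacific J. Math. \textbf{137} (1989), 265--310.

\bibitem{Hastings} M.~B.~Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A \textbf{76} (2007), 032315.

\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen, \emph{MIP$^*$=RE}, arXiv:2001.04383.

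\bibitem{Jung} K.~Jung, \emph{Amenability, tubularity, and embeddings into $\R^\omega$}, Math. Ann. \textbf{338} (2007), 241--248.

\bibitem{Mat} Yu.~V.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Robinson} J.~Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem{Rosser} J.~B.~Rosser, \emph{Extensions of some theorems of G\"odel and Church}, J. Symbolic Logic \textbf{1} (1936), 87--91.

\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
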